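\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\wu}{\mathsf u}
\newcommand{\wv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\eps}{\varepsilon}

\title{Iterated random walks in random scenery of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Guillotin-Plantard, P\`ene and Watbled on iterated random walks in random scenery: for every $p$, the first $p$ iterates, suitably normalized, converge jointly in distribution. This was known for $p\le 3$. The steps and the sceneries may belong to the normal domains of attraction of stable laws with arbitrary indices in $(1,2]$. We also obtain a local limit theorem at every order, which is new from order $3$ on. Finally, we show that there exists a $\frac23$-self-similar process having the same law as the integral of its own local time against an independent Brownian motion.
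\end{abstract}

\maketitle
\tableofcontents

\section{Model and main results}\label{s:model}

We study a particle moving in a randomly oriented version of $\Z^p$. Let $(\xi^{(j)}_x)_{j\in\N,\,x\in\Z}$ be independent centered Rademacher random variables, and let $e_1,\dots,e_p$ be the canonical basis.
\begin{itemize}
\item The lines of direction $e_1$ carry no orientation.
\item For $1\le j<p$, a line of direction $e_{j+1}$ whose $j$-th coordinate equals $x$ is oriented by the sign $\xi^{(j)}_x$.
\end{itemize}
The particle starts at the origin, and each step changes all its coordinates by one unit. The first coordinate follows the coin tosses $\xi^{(0)}_0,\xi^{(0)}_1,\dots$ and the others follow the orientations. The position $(X^{(1)}_n,\dots,X^{(p)}_n)$ at time $n$ is thus given by
\begin{equation}\label{e:def}
X^{(0)}_n:=n,\qquad X^{(j+1)}_n:=\sum_{k=0}^{n-1}\xi^{(j)}_{X^{(j)}_k}\, .
\end{equation}
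For $p=2$ this is a variant of the Matheron--de Marsily model~\cite{MdM}. The three-dimensional model and the processes~\eqref{e:def} were introduced by Guillotin-Plantard, P\`ene and Watbled~\cite{GPW}, who call $X^{(j)}$ the PA($j$). The first three are the simple random walk (PA), the random walk in random scenery (PAPA), and the PAPAPA.

We write $\mathcal D$ for the space $D([0,\infty),\R)$ with the $J_1$ topology, and $\Rightarrow$ for convergence in distribution. The local time $L(t,\cdot)$ of a path is the density of its occupation measure on the time interval $[0,t]$, viewed as an element of ${\bf L}^1(\R)$. Set
\[
\alpha_0:=1,\qquad \alpha_{j+1}:=1-\frac{\alpha_j}2,\qquad\text{that is,}\qquad \alpha_j=\frac23+\frac{(-1/2)^j}{3}\, ,
\]
and $\mathcal P^{(j)}_n:=\big(n^{-\alpha_j}X^{(j)}_{\fl{nt}}\big)_{t\ge0}$. Given independent two-sided standard Brownian motions $W^{(j)}$, define
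\begin{equation}\label{e:Xi}
\Xi^{(0)}_t:=t,\qquad \Xi^{(j+1)}_t:=\int_\R L^{(j)}(t,x)\dd W^{(j)}(x)\, ,
\end{equation}
where $L^{(j)}$ is the local time of $\Xi^{(j)}$. These processes are well defined by~\cite[Theorem 5.2]{GPW}. A related recursive construction in continuous time is due to Jung and Markowsky~\cite{JM}.

\medskip
{\bf The PA and the PAPA.} Donsker's theorem gives $\mathcal P^{(1)}_n\Rightarrow\Xi^{(1)}$. The convergence $\mathcal P^{(2)}_n\Rightarrow\Xi^{(2)}$ goes back to Kesten and Spitzer~\cite{KS} and Borodin~\cite{Bo}; see~\cite{GLN} for joint convergence. Castell, Guillotin-Plantard, P\`ene and Schapira proved the local limit theorem for $X^{(2)}$ in~\cite{CGPS1}. Multi-time versions appear in~\cite{CGPS2,Pe}.

\medskip
{\bf The PAPAPA.} From these multi-time estimates, it is deduced in~\cite[Theorems 1.1 and 4.1]{GPW} that $(\mathcal P^{(1)}_n,\mathcal P^{(2)}_n,\mathcal P^{(3)}_n)$ converges. The extension to all orders is~\cite[Conjecture 5.1]{GPW}. The obstacle identified there is the lack of local limit theorems beyond order $2$: the proof in~\cite{CGPS1} needs a driving process with independent increments. To our knowledge, no case $p\ge4$ of the conjecture has been established since.

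\medskip
{\bf The PA($p$) for every $p$.} We prove the conjecture, together with the missing local limit theorem.

\begin{thm}\label{t:main}
For every $p\ge1$,
\[
\big(\mathcal P^{(1)}_n,\dots,\mathcal P^{(p)}_n\big)\Rightarrow\big(\Xi^{(1)},\dots,\Xi^{(p)}\big)\quad\text{in }\mathcal D^p\, .
\]
\end{thm}

\begin{thm}\label{t:llt}
For every $p\ge1$, the random variable $\Xi^{(p)}_1$ has a bounded continuous density $\rho_p$, and
\[
\lim_{n\to\infty}\ \sup_{x\in n+2\Z}\left|n^{\alpha_p}\,\Pp\big(X^{(p)}_n=x\big)-2\rho_p\big(x/n^{\alpha_p}\big)\right|=0\, .
\]
\end{thm}

Both statements are special cases of Theorem~\ref{t:gen}, where each $\xi^{(j)}$ is in the normal domain of attraction of a stable law of index $\beta_j\in(1,2]$. That theorem is new even for $p=3$. Indeed, \cite[Theorem 4.1]{GPW} assumes that the steps have moments of all orders and that the first scenery has finite variance.

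It is also asked in~\cite[Conjecture 5.1]{GPW} whether the recursion~\eqref{e:Xi} has a fixed point in law, and whether $\Xi^{(p)}$ converges to it. We answer the first question. The second remains open.

\begin{thm}\label{t:fix}
The laws $\mathsf P_p$ of the processes $\Xi^{(p)}$ form a tight sequence on $C([0,\infty),\R)$. Let $\Xi^{(\infty)}$ be a process whose law is a limit point of the means $\frac1m\sum_{p=2}^{m+1}\mathsf P_p$. Then $\Xi^{(\infty)}$ is $\frac23$-self-similar, has stationary increments and has a square integrable local time $L^{(\infty)}$. Moreover, if $W$ is an independent two-sided standard Brownian motion, then
\[
\big(\Xi^{(\infty)}_t\big)_{t\ge0}\overset{(d)}=\Big(\int_\R L^{(\infty)}(t,x)\dd W(x)\Big)_{t\ge0}\, .
\]
\end{thm}

{\bf Outline of the article.} We prove the functional and the local limit theorems together, by induction on the order. The induction step has two parts.
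\begin{itemize}
\item[(I)] The functional theorem and the \emph{one-time} local theorem at order $q$ imply the functional theorem at order $q+1$.
\item[(II)] The local theorem at order $q+1$ then follows from a bound on the characteristic function of $X^{(q+1)}_n$.
\end{itemize}

Part (I) is carried out in Sections~\ref{s:lt} and~\ref{s:next}. We follow the functional approach of Dombry and Guillotin-Plantard~\cite{DG}, in the joint form used in~\cite{GPW}. The difference is that we integrate over space before taking expectations, which removes the need for two-time estimates.

Part (II) is the main difficulty, because one has to exclude arithmetic structure in the local time of $X^{(q)}$. For a random walk this was done in~\cite{CGPS1} by a surgery on trajectories, and we borrow that idea. Here, however, a change in a few coin tosses normally alters the whole future of the higher coordinates. In Section~\ref{s:surgery} we construct two finite sequences of tosses that can be exchanged without any effect on the future of the first $q$ coordinates, but whose exchange does modify the local time of $X^{(q)}$. We then show that such exchanges are available very often. Section~\ref{s:all} treats the remaining frequencies and completes the induction.

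Theorem~\ref{t:fix} is proved in Section~\ref{s:fix}, and Section~\ref{s:open} lists open questions. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$.

\section{A convergence result for local times}\label{s:lt}

The following variant of~\cite[Proposition 2.1]{DG} will be used both for discrete and for continuous processes.

\begin{prop}\label{p:lt}
Let $(L_n)_n$ be random nonnegative elements of ${\bf L}^2(\R)$, and let $\mu$ be a random finite measure defined on the same probability space. Set $G_n(y):=\E\int_\R L_n(x)L_n(x+y)\dd x$. Assume that
\begin{itemize}
\item[(a)] almost surely, the supports of the $L_n$ lie in a common compact set and $L_n(x)\dd x$ converges weakly to $\mu$;
\item[(b)] $\sup_nG_n(0)<\infty$ and $\displaystyle\lim_{h\to0}\limsup_{n\to\infty}\sup_{|y|\le h}\big(G_n(0)-G_n(y)\big)=0$.
\end{itemize}
Then $\mu$ almost surely has a density $L$, and $\E\|L\|_2^2<\infty$. Moreover $\|L_n-L\|_\beta\to0$ in probability for every $\beta\in[1,2]$.
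\end{prop}

\begin{proof}
Let $\chi_h$ be a continuous probability density supported in $[-h,h]$. By (a), for fixed $h$, almost surely $L_n*\chi_h\to\mu*\chi_h$ pointwise, boundedly and with a common compact support, hence in ${\bf L}^2$. Since $\|L_n*\chi_h\|_2\le\|L_n\|_2$, two applications of Fatou's lemma give
\[
\E\Big[\liminf_{k\to\infty}\|\mu*\chi_{1/k}\|_2^2\Big]\le\sup_nG_n(0)\, .
\]
By weak compactness in ${\bf L}^2$, the measure $\mu$ has a density $L$ with $\E\|L\|_2^2<\infty$. In particular, almost surely $L*\chi_h\to L$ in ${\bf L}^2$ as $h\to0$. By Jensen's inequality,
\[
\E\|L_n-L_n*\chi_h\|_2^2\le\sup_{|y|\le h}\E\|L_n-L_n(\cdot+y)\|_2^2=2\sup_{|y|\le h}\big(G_n(0)-G_n(y)\big)\, .
\]
Letting $n\to\infty$ and then $h\to0$, we obtain $\|L_n-L\|_2\to0$ in probability. The case $\beta<2$ follows from the common compact support.
\end{proof}

Let $\beta\in(1,2]$. We call \emph{$\beta$-scenery} a sequence $(\xi_x)_{x\in\Z}$ of i.i.d.\ real random variables whose characteristic function satisfies, as $u\to0$,
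\begin{equation}\label{e:psi}
\varphi(u)=1-\psi(u)+o(|u|^\beta),\qquad \psi(u):=\sigma^\beta|u|^\beta\Big(1-i\nu\tan\big(\tfrac{\pi\beta}2\big)\operatorname{sgn}u\Big),
\end{equation}
for some $\sigma>0$ and $\nu\in[-1,1]$. This means that $\xi_0$ is centered and belongs to the normal domain of attraction of a $\beta$-stable law. For $\beta=2$, it means that $\xi_0$ is centered with finite positive variance. The associated two-sided stable L\'evy process $U$ satisfies
\[
\E\exp\Big(i\int F\dd U\Big)=\exp\Big(-\int\psi(F(x))\dd x\Big),\qquad F\in{\bf L}^\beta(\R)\, .
\]

\begin{lem}\label{l:sum}
Let $\xi$ be a $\beta$-scenery.
\begin{itemize}
\item[(a)] For every $r\in(0,\beta)$ there is $C_r$ such that, for every finitely supported real sequence $(c_x)$, we have $\E|\sum_xc_x\xi_x|^r\le C_r(\sum_x|c_x|^\beta)^{r/\beta}$.
\item[(b)] Let $b_n\to\infty$. Let $F_n$ be compactly supported and constant on each interval $[x/b_n,(x+1)/b_n)$, $x\in\Z$. If $F_n\to F$ in ${\bf L}^\beta$, then
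\[
\prod_{x\in\Z}\varphi\big(b_n^{-1/\beta}F_n(x/b_n)\big)\longrightarrow\exp\Big(-\int\psi(F(x))\dd x\Big)\, .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $S=\sum_xc_x\xi_x$. Since $|1-\varphi(u)|\le C|u|^\beta$ on $\R$, we have $|1-\E e^{iuS}|\le C|u|^\beta\sum_x|c_x|^\beta$. The truncation inequality gives $\Pp(|S|>y)\le Cy^{-\beta}\sum_x|c_x|^\beta$. It remains to integrate in $y$.

(b) Set $c_{n,x}=b_n^{-1/\beta}F_n(x/b_n)$. Then $|c_{n,x}|^\beta$ is the integral of $|F_n|^\beta$ over an interval of length $1/b_n$. Hence $\sum_x|c_{n,x}|^\beta$ is bounded, and $\max_x|c_{n,x}|\to0$ by uniform integrability. By~\eqref{e:psi}, the product equals $\exp(-\sum_x\psi(c_{n,x})+o(1))$. Finally, $\sum_x\psi(c_{n,x})=\int\psi(F_n)\to\int\psi(F)$.
\end{proof}

\section{Joint convergence from a one-time local limit theorem}\label{s:next}

Let $(X_n)_{n\in\N}$ be an integer valued process with stationary increments and $X_0=0$. We say that $X$ \emph{satisfies the local limit theorem with exponent $\alpha$} if there are coprime integers $a$ and $d\ge1$ and a bounded continuous function $\rho$ such that
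\begin{equation}\label{e:LLT}
\lim_{n\to\infty}\ \sup_{x\in\Z}\left|n^\alpha\,\Pp(X_n=x)-d\,\ind_{\{x\in na+d\Z\}}\,\rho(x/n^\alpha)\right|=0\, .
\end{equation}
Given a $\beta$-scenery $\xi$, we set
\[
N_n(x):=\#\{0\le k<n: X_k=x\},\qquad Y_n:=\sum_{k=0}^{n-1}\xi_{X_k}=\sum_{x\in\Z}N_n(x)\xi_x\, .
\]

\begin{prop}\label{p:next}
Let $\alpha\in(0,1)$ and $\delta:=1-\alpha+\alpha/\beta$. Let $(A_n)_n$ be random elements of $\mathcal D^M$, where $M\ge0$. Assume that $\xi$ is independent of $(X,(A_n)_n)$ and that
\begin{itemize}
\item[(i)] $(A_n,\,n^{-\alpha}X_{\fl{n\cdot}})\Rightarrow(A,\Xi)$ in $\mathcal D^{M+1}$;
\item[(ii)] $X$ satisfies the local limit theorem with exponent $\alpha$.
\end{itemize}
Then
\begin{equation}\label{e:mom}
\E\sum_xN_n(x)^2\le Cn^{2-\alpha},\qquad \E|Y_n|^r\le C_r\,n^{r\delta}\quad(0<r<\beta)\, .
\end{equation}
The process $\Xi$ has a local time $L$, with $\E\|L(t,\cdot)\|_2^2<\infty$ for every $t$. If $U$ is independent of $(A,\Xi)$, the process $\Gamma_t:=\int L(t,x)\dd U(x)$ has a continuous modification, and
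\[
\big(A_n,\ n^{-\alpha}X_{\fl{n\cdot}},\ n^{-\delta}Y_{\fl{n\cdot}}\big)\Rightarrow(A,\Xi,\Gamma)\quad\text{in }\mathcal D^{M+2}\, .
\]
\end{prop}

\begin{proof}
\emph{Moments.} By (ii), $\sup_x\Pp(X_j=x)\le Cj^{-\alpha}$ for $j\ge1$. Therefore
\[
\E\sum_xN_n(x)^2=\sum_{0\le k,l<n}\Pp(X_{|k-l|}=0)\le Cn^{2-\alpha}\, .
\]
Since $\sum_xN_n(x)=n$, H\"older's and Jensen's inequalities give
\[
\E\sum_xN_n(x)^\beta\le n^{2-\beta}\Big(\E\sum_xN_n(x)^2\Big)^{\beta-1}\le Cn^{\beta\delta}\, .
\]
The bound on $\E|Y_n|^r$ follows from Lemma~\ref{l:sum}(a), applied conditionally on $X$, and Jensen's inequality.

\emph{Tightness.} We have $\delta<1$ and $\beta\delta=1+(\beta-1)(1-\alpha)>1$. Choose $r\in(1/\delta,\beta)$. The process $Y$ has stationary increments. By~\eqref{e:mom} and Minkowski's inequality, the linear interpolation $\widetilde Y_n$ of $k/n\mapsto n^{-\delta}Y_k$ therefore satisfies
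\begin{equation}\label{e:kolm}
\E|\widetilde Y_n(t)-\widetilde Y_n(s)|^r\le C|t-s|^{r\delta}\, .
\end{equation}
As $r\delta>1$, Kolmogorov's criterion shows that $(\widetilde Y_n)_n$ is tight in $C([0,\infty),\R)$. Hence the processes $n^{-\delta}Y_{\fl{n\cdot}}=\widetilde Y_n(\fl{n\cdot}/n)$ are tight in $\mathcal D$, with continuous limit points.

\emph{Local times.} By Skorokhod's representation theorem, we may suppose in this step that the convergence in (i) is almost sure. Fix $t>0$, and let $m=\fl{nt}$ and
\[
L_n(t,x):=n^{\alpha-1}N_m(\fl{n^\alpha x})\, .
\]
Convergence in $\mathcal D$ implies local uniform boundedness and convergence at almost every time. So $L_n(t,\cdot)$ satisfies condition (a) of Proposition~\ref{p:lt}, with $\mu$ the occupation measure of $\Xi$ on $[0,t]$.

The corresponding function $G_n$ is affine between consecutive points of $n^{-\alpha}\Z$. For $z\in\Z$,
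\[
G_n(z/n^\alpha)=n^{\alpha-2}\Big(m\ind_{\{z=0\}}+\sum_{j=1}^{m-1}(m-j)\big(\Pp(X_j=z)+\Pp(X_j=-z)\big)\Big)\, .
\]
Let $z=z_n=o(n^\alpha)$. The indices $j\le\eps n$ contribute $O(\eps^{1-\alpha})$. For the others we use~\eqref{e:LLT}. Since $a$ and $d$ are coprime, each of the conditions $\pm z\in ja+d\Z$ selects exactly one residue class of $j$ modulo $d$. We thus obtain Riemann sums, and
\[
G_n(y_n)\longrightarrow2\rho(0)\int_0^t(t-s)s^{-\alpha}\dd s\qquad\text{for every sequence }y_n\to0\, .
\]
This proves condition (b) of Proposition~\ref{p:lt}. Hence $L(t,\cdot)$ exists, $\E\|L(t,\cdot)\|_2^2<\infty$, and $L_n(t,\cdot)\to L(t,\cdot)$ in ${\bf L}^\beta$ in probability.

\emph{Identification of the limit.} Fix $t_1,\dots,t_k>0$ and $\theta_1,\dots,\theta_k\in\R$. Set $F_n=\sum_j\theta_jL_n(t_j,\cdot)$ and $F=\sum_j\theta_jL(t_j,\cdot)$. For every bounded continuous $H:\mathcal D^{M+1}\to\R$, integration over $\xi$ gives
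\[
\E\Big[H(A_n,n^{-\alpha}X_{\fl{n\cdot}})\,e^{in^{-\delta}\sum_j\theta_jY_{\fl{nt_j}}}\Big]
=\E\Big[H(A_n,n^{-\alpha}X_{\fl{n\cdot}})\prod_x\varphi\big(n^{-\alpha/\beta}F_n(x/n^\alpha)\big)\Big]\, .
\]
By the previous step and Lemma~\ref{l:sum}(b), this converges to
\[
\E\big[H(A,\Xi)\,e^{-\int\psi(F)}\big]=\E\big[H(A,\Xi)\,e^{i\sum_j\theta_j\Gamma_{t_j}}\big]\, .
\]
By Fatou's lemma $\Gamma$ inherits the bound~\eqref{e:kolm}, so it has a continuous modification. Together with tightness, this proves the proposition.
\end{proof}

\section{A surgery on iterated trajectories}\label{s:surgery}

In this section the $\xi^{(j)}$, $j\in\N$, are independent integer valued sceneries, and $\xi^{(j)}$ is a $\beta_j$-scenery. The processes $X^{(j)}$ are defined by~\eqref{e:def}, and $N^{(j)}_n(x):=\#\{0\le k<n:X^{(j)}_k=x\}$. We say that a sequence of events holds \emph{with overwhelming probability} (w.o.p.) if the complements have probability $O(n^{-K})$ for every $K$.

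Let $\omega_k:=\big(\xi^{(j)}_{X^{(j)}_k+x}\big)_{j,x}$ be the environment seen from the particle at time $k$. The position $X^{(j)}_k$ depends only on $\xi^{(0)},\dots,\xi^{(j-1)}$. Conditioning successively on the sceneries, we see that $\omega_k$ has the same law as $\omega_0$. The processes~\eqref{e:def} built from $\omega_k$ are the $(X^{(j)}_{k+n}-X^{(j)}_k)_n$. We refer to these two facts as \emph{stationarity}.

Let $d_q$ be the greatest common divisor of the differences between points of the support of $\xi^{(q)}_0$, and let $\varphi_q$ be the characteristic function of $\xi^{(q)}_0$. When $q$ is fixed, $\ds u$ denotes the distance from $u$ to $\frac{2\pi}{d_q}\Z$. The function $|\varphi_q|$ is $\frac{2\pi}{d_q}$-periodic and is smaller than $1$ outside $\frac{2\pi}{d_q}\Z$. So~\eqref{e:psi} and compactness give
\begin{equation}\label{e:phi}
|\varphi_q(u)|\le\exp\big(-c\ds u^{\beta_q}\big)\le\exp\big(-c'\ds u^2\big),\qquad u\in\R\, .
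\end{equation}
The conditional characteristic function of $X^{(q+1)}_n$ given $X^{(q)}$ is
\[
\Phi^{(q)}_n(\theta):=\prod_{x\in\Z}\varphi_q\big(\theta N^{(q)}_n(x)\big)\, .
\]
The aim of this section is the following result.

\begin{prop}\label{p:high}
Let $q\ge1$ and $\eps\in(0,\frac16)$. Then:
\begin{itemize}
\item[(a)] $\max_xN^{(q)}_n(x)\le n^{\frac12+\eps}$ w.o.p.;
\item[(b)] for every $K$, $\ \sup\big\{\E|\Phi^{(q)}_n(\theta)|:\ n^{-\frac12+\eps}\le|\theta|\le\pi/d_q\big\}=O(n^{-K})$.
\end{itemize}
\end{prop}

\subsection{Loops in a reference environment}
The sceneries are centered and nondegenerate. We can therefore fix positive integers $s_j,s'_j$ such that $\xi^{(j)}_0$ takes each of the values $s_j$ and $-s'_j$ with positive probability. For $j\ge1$, define the reference scenery
\[
\bar\xi^{(j)}_x:=s_j\quad\text{if }x>0,\qquad\qquad\bar\xi^{(j)}_x:=-s'_j\quad\text{if }x\le0\, .
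\]
A \emph{word} is a nonempty finite sequence $\ww$ of letters from $\{s_0,-s'_0\}$. Its length is denoted by $|\ww|$, and products of words are concatenations. In~\eqref{e:def}, replace $(\xi^{(0)}_k)_{0\le k<|\ww|}$ by $\ww$, and $\xi^{(j)}$ by $\bar\xi^{(j)}$ for $j\ge1$. For each $j\ge1$ this produces a path on $\{0,\dots,|\ww|\}$ with steps in $\{s_{j-1},-s'_{j-1}\}$. We call it the \emph{level $j$ path} of $\ww$ and denote its endpoint by $h_j(\ww)$.

We say that $\ww$ is a \emph{$q$-loop} if $h_1(\ww)=\dots=h_q(\ww)=0$. Every word is a $0$-loop. If $\ww$ is a $(q-1)$-loop, then at each level $j\le q$ the path of $\ww\ww'$ is the path of $\ww$ followed by a translate of the path of $\ww'$.

\begin{lem}\label{l:loop}
For every $q\ge1$ there are two $(q-1)$-loops $\wu,\wv$ of equal length such that $h_q(\wu)>0>h_q(\wv)$ and the following holds. Let $D(x)$ be the number of steps starting from $x$ in the level $q$ path of $\wu\wv$, minus the same number for $\wv\wu$. Then $\gcd\{D(x):x\in\Z\}=1$.
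\end{lem}

\begin{proof}
For $q=1$, take the one-letter words $\wu=(s_0)$ and $\wv=(-s'_0)$. Then $D=\ind_{\{s_0\}}-\ind_{\{-s'_0\}}$.

Suppose that $\wu,\wv$ have been constructed for $q$. Let $A=h_q(\wu)$ and $B=-h_q(\wv)$. For a large integer $k$, consider
\[
\wu':=\wu^{kB}\wv^{kA},\qquad\wv':=\wv^{kA}\wu^{kB}\, .
\]
These are $q$-loops of the same length $\ell=k(A+B)|\wu|$. Below, $O(1)$ denotes quantities bounded independently of $k$.

At level $q$, the successive factors of $\wu'$ start from the positions
\[
0,\ A,\ 2A,\ \dots,\ kAB,\ kAB-B,\ \dots,\ 2B,\ B\, .
\]
Hence the level $q$ path of $\wu'$ is positive, except at $O(1)$ initial and final times. In the same way, that of $\wv'$ is negative, except at $O(1)$ initial and final times. Write $s=s_q$ and $s'=s'_q$. At level $q+1$, apart from $O(1)$ steps at each end, all steps of $\wu'$ equal $s$ and all steps of $\wv'$ equal $-s'$. In particular, for large $k$,
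\[
h_{q+1}(\wu')=s\ell+O(1)>0,\qquad h_{q+1}(\wv')=-s'\ell+O(1)<0\, .
\]

We now compare the level $q+1$ paths of $\wu'\wv'$ and $\wv'\wu'$. Write $D=D_++D_-$, where $D_+$ counts only upward steps and $D_-$ only downward steps. The first path rises to $s\ell+O(1)$ and then falls to $(s-s')\ell+O(1)$. Its exceptional steps take place within distance $O(1)$ of $0$, $s\ell$ or $(s-s')\ell$. The second path stays below $(s-1)\ell+O(1)$. Choose a point $x_0=(s-\frac12)\ell+O(1)$ on the rising part of the first path. For large $k$, exactly one upward step of the first path starts from $x_0$, and the second path does not visit $x_0$. Thus $D_+(x_0)=1$.

The two paths have the same starting point and the same endpoint. Comparing departures from $x$ with arrivals at $x$, we get
\[
D(x)=D_+(x)+D_-(x)=D_+(x-s)+D_-(x+s'),\qquad x\in\Z\, .
\]
Suppose that a prime $r$ divides all the $D(x)$. Then, modulo $r$, we have $D_-\equiv-D_+$, and therefore $D_+(x-s)\equiv D_+(x+s')$ for all $x$. So $D_+$ modulo $r$ is periodic and finitely supported, hence zero. This contradicts $D_+(x_0)=1$.
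\end{proof}

\subsection{Exchanging loops}
Let $\ww$ be a word of length $\ell$, and let $\varrho_j:=(s_{j-1}+s'_{j-1})\ell$. We say that $\ww$ \emph{$q$-occurs at time $k$} if
\[
(\xi^{(0)}_k,\dots,\xi^{(0)}_{k+\ell-1})=\ww\quad\text{and}\quad\xi^{(j)}_{X^{(j)}_k+x}=\bar\xi^{(j)}_x\ \text{ for all }1\le j<q,\ |x|\le\varrho_j\, .
\]
This event depends only on $\xi^{(0)},\dots,\xi^{(q-1)}$. When it holds, an induction on $j$ shows that $(X^{(j)}_{k+i}-X^{(j)}_k)_{0\le i\le\ell}$ is the level $j$ path of $\ww$, for $1\le j\le q$. \emph{Block $i$} is the set of times $\{i\ell,\dots,(i+1)\ell-1\}$. An occurrence in block $i$ means an occurrence at time $i\ell$.

Let $\ww\ne\ww'$ be two $(q-1)$-loops of length $\ell$, and let $m\ge1$. A block $i\in\{0,\dots,m-1\}$ is \emph{free} if $\ww$ or $\ww'$ $q$-occurs in it. Let $I$ be the set of free blocks. For $i\in I$, set $\zeta_i=1$ if block $i$ carries $\ww$, and $\zeta_i=0$ otherwise. Let $\mathcal G$ be the $\sigma$-field generated by $\xi^{(1)},\dots,\xi^{(q-1)}$, by $I$, and by the $\xi^{(0)}_k$ with $k$ outside the free blocks.

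\begin{lem}\label{l:switch}
Given $\mathcal G$, the variables $(\zeta_i)_{i\in I}$ are i.i.d.\ Bernoulli. Their parameter is deterministic, lies in $(0,1)$, and equals $\frac12$ if $\ww'$ is a permutation of $\ww$. The steps of $X^{(q)}$ outside the free blocks are $\mathcal G$-measurable.
\end{lem}

\begin{proof}
Fix $\xi^{(1)},\dots,\xi^{(q-1)}$, and replace the word carried by a free block $i$ by the other word. Nothing changes before time $i\ell$, and block $i$ remains free. Both words are $(q-1)$-loops, so $X^{(j)}_{(i+1)\ell}=X^{(j)}_{i\ell}$ for $1\le j<q$, before and after the replacement. Hence $X^{(1)},\dots,X^{(q-1)}$ are unchanged from time $(i+1)\ell$ on. It follows that $I$ is unchanged, and so are the steps of $X^{(q)}$ outside block $i$.

Consequently, the set of sequences $(\xi^{(0)}_k)_{0\le k<m\ell}$ with a prescribed $I$ and prescribed values outside the free blocks is either empty or a full product $\{\ww,\ww'\}^I$. Since the $\xi^{(0)}_k$ are i.i.d., the lemma follows. The parameter is the probability of $\ww$ divided by the sum of the probabilities of $\ww$ and $\ww'$.
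\end{proof}

\begin{lem}\label{l:freq}
For every $q\ge1$, the following two statements hold for all $\eps\in(0,1)$.
\begin{itemize}
\item[$({\rm F}_q)$] For every word $\ww$, w.o.p., any $\lceil n^\eps\rceil$ consecutive blocks among the first $n$ include a block in which $\ww$ $q$-occurs.
\item[$({\rm B}_q)$] W.o.p., $\max_xN^{(q)}_n(x)\le n^{\frac12+\eps}$.
\end{itemize}
\end{lem}

\begin{proof}
By stationarity and a union bound, $({\rm F}_q)$ follows from the statement
\begin{itemize}
\item[$({\rm F}'_q)$] for every word $\ww$, w.o.p., $\ww$ $q$-occurs in one of the first $n$ blocks.
\end{itemize}
Statement $({\rm F}'_1)$ holds because the $\xi^{(0)}_k$ are independent. We proceed by induction.

\emph{$({\rm F}_q)$ implies $({\rm B}_q)$.} Apply Lemma~\ref{l:switch} to the loops $\wu,\wv$ of Lemma~\ref{l:loop}, with $m=n$ and $\ell=|\wu|$. Given $\mathcal G$, the increments of $X^{(q)}$ over the blocks are independent. They are deterministic on the blocks that are not free, and take the two distinct values $h_q(\wu)$ and $h_q(\wv)$ on the free blocks.

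Let $g=\lceil n^\eps\rceil$. Let $\mathcal E\in\mathcal G$ be the event that any $g$ consecutive blocks among the first $n$ include a free block. By $({\rm F}_q)$, it holds w.o.p. On $\mathcal E$, the usual bound on the atoms of a binomial law gives, for $0\le i\le n$,
\[
\sum_{i'=i}^n\Pp\big(X^{(q)}_{i'\ell}=X^{(q)}_{i\ell}\,\big|\,\mathcal G\big)\le C\sum_{j=0}^n\big(1+\fl{j/g}\big)^{-1/2}\le C\sqrt{ng}\, .
\]
Let $H:=\#\{0\le i\le n:X^{(q)}_{i\ell}=0\}$. Expand $H^r$, order the indices and use the conditional independence of the increments. This yields $\E[H^r\,|\,\mathcal G]\le r!\,(C\sqrt{ng})^r$ on $\mathcal E$, for every integer $r\ge1$. By Markov's inequality, $H\le n^{\frac12+\eps}/\ell$ w.o.p.

Now split the visits of $X^{(q)}$ to a site $x$ according to the residue of the time modulo $\ell$, and consider the first visit in each class. This shows that $\max_xN^{(q)}_n(x)\le\ell\max_{k<n}H(\omega_k)$. Stationarity and a union bound give $({\rm B}_q)$.

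\emph{$({\rm F}_q)$ and $({\rm B}_q)$ imply $({\rm F}'_{q+1})$.} Take $\eps=\frac1{10}$. W.o.p., the word $\ww$ $q$-occurs in at least $cn^{9/10}$ of the first $n$ blocks, while $X^{(q)}$ visits no site more than $Cn^{6/10}$ times during these $n$ blocks. We can then select $cn^{3/10}$ of these occurrences at which the positions of $X^{(q)}$ are pairwise more than $2\varrho_q$ apart. The selection can be made as a function of $\xi^{(0)},\dots,\xi^{(q-1)}$.

Given these sceneries, each selected $q$-occurrence is a $(q+1)$-occurrence with a fixed positive probability. These events are conditionally independent, since they concern $\xi^{(q)}$ on disjoint intervals. The conditional probability that none of them holds is thus at most $\exp(-cn^{3/10})$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:high}}
Part (a) is $({\rm B}_q)$. For (b), we drop the index $q$ from $X$, $N$, $\Phi$, $\varphi$ and $d$. Let $\wu,\wv,D$ be given by Lemma~\ref{l:loop}. Apply Lemma~\ref{l:switch} to $\ww=\wu\wv$ and $\ww'=\wv\wu$, with $\ell=2|\wu|$ and $m=\fl{n/\ell}$. These words are distinct because $D\neq0$.

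Since $h_q(\ww)=h_q(\ww')$, the positions $X_{i\ell}$ are $\mathcal G$-measurable. Set
\[
n_y:=\#\{i\in I:X_{i\ell}=y\},\qquad S_y:=\sum_{i\in I:\,X_{i\ell}=y}\zeta_i\, .
\]
Given $\mathcal G$, the $S_y$ are independent and binomial with parameters $(n_y,\frac12)$. Moreover,
\[
N_n=N^0+\sum_yS_y\,D(\cdot-y)\, ,
\]
where $N^0$ is the $\mathcal G$-measurable local time obtained by putting $\ww'$ in every free block.

Choose an integer $\varrho$ such that $D$ is supported in $[-\varrho,\varrho]$. By B\'ezout's identity, there are integers $(\lambda_x)_{|x|\le\varrho}$ with $\sum_x\lambda_xD(x)=1$. Let $\Lambda$ be a residue class modulo $2\varrho+1$, and let $\mathcal G'$ be generated by $\mathcal G$ and $(S_z)_{z\notin\Lambda}$. For $y\in\Lambda$ and $|x|\le\varrho$, the variable $N_n(y+x)-S_yD(x)$ is $\mathcal G'$-measurable. Hence
\[
\theta\sum_{|x|\le\varrho}\lambda_xN_n(y+x)=\gamma_y+\theta S_y\, ,
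\]
with $\gamma_y$ measurable with respect to $\mathcal G'$. The function $\ds\cdot$ is even and subadditive, and the $\lambda_x$ are fixed integers. Therefore
\[
\ds{\gamma_y+\theta S_y}^2\le C\sum_{|x|\le\varrho}\ds{\theta N_n(y+x)}^2\, .
\]
By~\eqref{e:phi}, for some small $c>0$,
\[
\prod_{|x|\le\varrho}\big|\varphi\big(\theta N_n(y+x)\big)\big|\le1-c\Big(1-\cos\big(d(\gamma_y+\theta S_y)\big)\Big)\, .
\]
For $|\theta|\le\pi/d$, we have $|\E[e^{id\theta S_y}\,|\,\mathcal G']|=|\cos(d\theta/2)|^{n_y}\le e^{-n_yd^2\theta^2/8}$. So the conditional expectation of the right-hand side given $\mathcal G'$ is at most $\exp(-c\min(1,n_y\theta^2))$.

The intervals $[y-\varrho,y+\varrho]$, $y\in\Lambda$, are disjoint, and the corresponding $S_y$ are independent given $\mathcal G'$. We multiply the bounds over $y\in\Lambda$ and keep the best of the $2\varrho+1$ classes $\Lambda$. This gives
\[
\E\big[|\Phi_n(\theta)|\,\big|\,\mathcal G\big]\le\exp\Big(-c\sum_{y\in\Z}\min(1,n_y\theta^2)\Big)\, .
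\]

By Lemma~\ref{l:freq}, w.o.p.\ we have $\sum_yn_y=\#I\ge n^{1-\eps}$ and $\max_yn_y\le n^{\frac12+\eps}$. This event does not depend on $\theta$. On it, for $|\theta|\ge n^{-\frac12+\eps}$ and $\eps<\frac16$,
\[
\sum_y\min(1,n_y\theta^2)\ge\min\big(n^{-\frac12-\eps},n^{-1+2\eps}\big)\sum_yn_y\ge n^\eps\, .
\]
This proves (b).\qed

\section{Joint convergence and local limit theorem at every order}\label{s:all}

Let $p\ge1$ and $\beta_0,\dots,\beta_{p-1}\in(1,2]$. Let $\xi^{(0)},\dots,\xi^{(p-1)}$ be independent, where $\xi^{(j)}$ is a $\beta_j$-scenery, and let $U^{(0)},\dots,U^{(p-1)}$ be independent copies of the associated stable processes. In this section the exponents and the limit processes are
\[
\alpha_0:=1,\qquad\alpha_{j+1}:=1-\alpha_j+\frac{\alpha_j}{\beta_j}\, ,
\]
\[
\Xi^{(1)}:=(U^{(0)}(t))_{t\ge0},\qquad\Xi^{(j+1)}_t:=\int_\R L^{(j)}(t,x)\dd U^{(j)}(x)\, ,
\]
where $L^{(j)}$ is the local time of $\Xi^{(j)}$. Note that $\alpha_1\in[\frac12,1)$ and $1-\alpha_j/2\le\alpha_{j+1}<1$. Hence
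\begin{equation}\label{e:half}
\tfrac12<\alpha_j<1\qquad\text{for every }j\ge2\, .
\end{equation}
We call a scenery \emph{primitive} if it is integer valued and its support generates the group $\Z$. In that case $\xi^{(j)}_0\in a_j+d_j\Z$ almost surely, with $a_j$ coprime to $d_j$.

\begin{thm}\label{t:gen}
Assume that $\xi^{(0)},\dots,\xi^{(p-2)}$ are primitive.
\begin{itemize}
\item[(a)] The processes $\Xi^{(1)},\dots,\Xi^{(p)}$ are well defined. We have $\E\|L^{(j)}(t,\cdot)\|_2^2<\infty$ for $1\le j<p$, and $\Xi^{(j)}$ is continuous for $j\ge2$. Moreover,
\[
\Big(n^{-\alpha_j}X^{(j)}_{\fl{n\cdot}}\Big)_{1\le j\le p}\Rightarrow\big(\Xi^{(j)}\big)_{1\le j\le p}\quad\text{in }\mathcal D^p\, .
\]
\item[(b)] If $\xi^{(p-1)}$ is also primitive, then $\Xi^{(p)}_1$ has a bounded continuous density $\rho_p$. The process $X^{(p)}$ satisfies the local limit theorem~\eqref{e:LLT} with $\alpha=\alpha_p$, $\rho=\rho_p$, $a=a_{p-1}$ and $d=d_{p-1}$.
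\end{itemize}
\end{thm}

For Rademacher sceneries we have $\beta_j=2$, $U^{(j)}=W^{(j)}$, $a_j=1$ and $d_j=2$. This gives Theorems~\ref{t:main} and~\ref{t:llt}.

\begin{rem}
As in~\cite[Remark 3.2]{GPW}, primitivity is only a normalization of integer valued sceneries. If the support of $\xi^{(j)}_0$ generates $g\Z$, replace $\xi^{(j)}$ by $\xi^{(j)}/g$ and $\xi^{(j+1)}$ by $(\xi^{(j+1)}_{gx})_x$. This divides $X^{(j+1)}$ by $g$ and leaves the other coordinates unchanged. Thus Theorem~\ref{t:gen} contains~\cite[Theorem 4.1]{GPW}.
\end{rem}

Proposition~\ref{p:high} controls the frequencies larger than $n^{-\frac12+\eps}$. The next result adds the smaller ones. Its last step uses a difference argument of the kind found in Hal\'asz's work on concentration functions~\cite{Ha}.

\begin{prop}\label{p:tail}
Let $q\ge2$ and let $\xi^{(0)},\dots,\xi^{(q)}$ be integer valued. Write $\alpha=\alpha_q$, $\delta=\alpha_{q+1}$ and $d=d_q$. Assume that
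\[
\E|X^{(q)}_n|\le Cn^\alpha\qquad\text{and}\qquad\E\sum_xN^{(q)}_n(x)^2\le Cn^{2-\alpha}\, .
\]
Then there is a constant $C'$ such that, for every $K\ge1$,
\[
\limsup_{n\to\infty}\ n^\delta\int_{Kn^{-\delta}\le|\theta|\le\pi/d}\E|\Phi^{(q)}_n(\theta)|\dd\theta\le\frac{C'}K\, .
\]
\end{prop}

\begin{proof}
We drop the index $q$ and set $\eps:=(\alpha-\frac12)/7$. By~\eqref{e:half}, $0<\eps<\frac16$. By Proposition~\ref{p:high}, we may restrict the integral to $|\theta|\le n^{-\frac12+\eps}$, and the expectation to the event
\[
\mathcal B_n:=\Big\{\max_xN_n(x)\le n^{\frac12+\eps}\Big\}\, .
\]

\emph{A lower bound on the local time.} Let
\[
R:=1+\frac1n\sum_{k=0}^{n-1}|X_k|,\qquad Z:=(R/n^\alpha)^{1-\frac1\beta}\, .
\]
Since $\E R\le Cn^\alpha$ and $2(1-\frac1\beta)\le1$, we have $\E Z^2\le C$. At least $3n/4$ of the times $k<n$ satisfy $|X_k|\le4R$, and the interval $[-4R,4R]$ contains at most $9R$ integers. If $\mathcal S\subset[-4R,4R]\cap\Z$ satisfies $\sum_{x\in\mathcal S}N_n(x)\ge n/2$, H\"older's inequality gives
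\begin{equation}\label{e:low}
\sum_{x\in\mathcal S}N_n(x)^\beta\ge(n/2)^\beta(9R)^{1-\beta}=c\,(n^\delta/Z)^\beta\, .
\end{equation}

Let $\Omega_n$ be the event that the sites with $N_n(x)>n^{\frac12-2\eps}$ receive at most $n/4$ visits in total. By Markov's inequality,
\begin{equation}\label{e:Omega}
\Pp(\Omega_n^c)\le4n^{-\frac32+2\eps}\,\E\sum_xN_n(x)^2\le Cn^{-5\eps}\, .
\end{equation}

\emph{Contribution of $\Omega_n$.} On $\Omega_n$, the bound~\eqref{e:low} applies to
\[
\mathcal S=\big\{x:\ |x|\le4R,\ N_n(x)\le n^{\frac12-2\eps}\big\}\, .
\]
For $n$ large, $x\in\mathcal S$ and $|\theta|\le n^{-\frac12+\eps}$, we have $\ds{\theta N_n(x)}=|\theta|N_n(x)$. So~\eqref{e:phi} gives $|\Phi_n(\theta)|\le\exp(-c|\theta n^\delta/Z|^\beta)$. The contribution of $\Omega_n$ is therefore at most
\[
\E\Big[Z\int_{|z|\ge K/Z}e^{-c|z|^\beta}\dd z\Big]\le\frac{C\,\E Z^2}K\le\frac{C'}K\, .
\]

\emph{Contribution of $\mathcal B_n\setminus\Omega_n$.} Cover $[-n^{-\frac12+\eps},n^{-\frac12+\eps}]$ by at most $Cn^{2\eps}$ closed intervals $J$ of length $\frac\pi dn^{-\frac12-\eps}$. Let $\theta_J$ be a point where $|\Phi_n|$ attains its maximum on $J$. On $\mathcal B_n$, for $\theta\in J$ and every $x$,
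\[
|\theta-\theta_J|\,N_n(x)=\ds{(\theta-\theta_J)N_n(x)}\le\ds{\theta N_n(x)}+\ds{\theta_JN_n(x)}\, .
\]
We combine this with~\eqref{e:phi}, and with~\eqref{e:low} for $\mathcal S=[-4R,4R]\cap\Z$. We obtain
\[
|\Phi_n(\theta)|^2\le|\Phi_n(\theta)|\,|\Phi_n(\theta_J)|\le\exp\big(-c\,|(\theta-\theta_J)n^\delta/Z|^\beta\big)\, .
\]
Hence $n^\delta\int_J|\Phi_n(\theta)|\dd\theta\le CZ$. By the Cauchy--Schwarz inequality and~\eqref{e:Omega}, the contribution of $\mathcal B_n\setminus\Omega_n$ is at most
\[
Cn^{2\eps}\,\E[Z\ind_{\Omega_n^c}]\le Cn^{2\eps-5\eps/2}\longrightarrow0\, .\qedhere
\]
\end{proof}

The inequality $\alpha>\frac12$ was needed in~\eqref{e:Omega}, and it may fail for $q=1$. For that level we use the following published result.

\begin{thm}[{\cite[Theorem 1]{CGPS1}}]\label{t:CGPS}
Let $\xi^{(0)}$ and $\xi^{(1)}$ be primitive, with $\beta_0,\beta_1\in(1,2]$. Then $X^{(2)}$ satisfies~\eqref{e:LLT} with $\alpha=\alpha_2$, $a=a_1$, $d=d_1$ and the bounded continuous function
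\[
\rho(x)=\E\Big[\|L^{(1)}(1,\cdot)\|_{\beta_1}^{-1}\ f\big(x/\|L^{(1)}(1,\cdot)\|_{\beta_1}\big)\Big]\, ,
\]
where $f$ is the density of $U^{(1)}(1)$.
\end{thm}

Conditioning on $\Xi^{(1)}$ shows that this function is the density of $\Xi^{(2)}_1$.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
We prove (a), (b) and the bound $\E|X^{(p)}_n|\le Cn^{\alpha_p}$ by induction on $p$. For $p=1$, these are Skorokhod's functional limit theorem~\cite{Sk}, Gnedenko's local limit theorem~\cite[\S50]{GK}, and Lemma~\ref{l:sum}(a).

Assume that they hold at order $q$, and let $p=q+1$. The sceneries $\xi^{(0)},\dots,\xi^{(q-1)}$ are primitive, so both (a) and (b) are available at order $q$. The process $X^{(q)}$ has stationary increments, by Section~\ref{s:surgery}. Apply Proposition~\ref{p:next} with $X=X^{(q)}$, with $\xi=\xi^{(q)}$, and with $A_n$ made of the first $q-1$ normalized coordinates. This gives (a) and the moment bound at order $q+1$. It also gives $\E\sum_xN^{(q)}_n(x)^2\le Cn^{2-\alpha_q}$.

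Suppose now that $\xi^{(q)}$ is primitive. If $q=1$, statement (b) is Theorem~\ref{t:CGPS}. Let $q\ge2$, and write $\delta=\alpha_{q+1}$, $a=a_q$ and $d=d_q$. Almost surely $X^{(q+1)}_n\in na+d\Z$. For $x$ in this set, Fourier inversion gives
\[
n^\delta\,\Pp\big(X^{(q+1)}_n=x\big)=\frac d{2\pi}\int_\R e^{-izx/n^\delta}\phi_n(z)\dd z\, ,
\]
where $\phi_n(z):=\ind_{\{|z|\le\pi n^\delta/d\}}\,\E\,\Phi^{(q)}_n(z/n^\delta)$.

By (a), $\phi_n$ converges pointwise to the characteristic function $\phi$ of $\Xi^{(q+1)}_1$. By Proposition~\ref{p:tail},
\[
\limsup_{n\to\infty}\int_{|z|\ge K}|\phi_n(z)|\dd z\le C'/K\, ,
\]
and Fatou's lemma gives the same bound for $\phi$. With dominated convergence on $[-K,K]$, this shows that $\phi$ is integrable and that $\|\phi_n-\phi\|_1\to0$. Thus $\Xi^{(q+1)}_1$ has the bounded continuous density $\rho_{q+1}(y)=\frac1{2\pi}\int e^{-izy}\phi(z)\dd z$. The supremum in~\eqref{e:LLT} is at most $\frac d{2\pi}\|\phi_n-\phi\|_1$, which proves (b).
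\end{proof}

\section{Properties of the limit processes and existence of a fixed point}\label{s:fix}

We return to the processes~\eqref{e:Xi}. By Theorem~\ref{t:main}, or by~\cite[Theorem 5.2]{GPW}, the process $\Xi^{(p)}$ is $\alpha_p$-self-similar and has stationary increments. For $p\ge2$ we have $\frac58\le\alpha_p\le\frac34$. Set
\[
V_p:=\|L^{(p)}(1,\cdot)\|_2^2,\qquad v_p:=\E\big[(\Xi^{(p)}_1)^2\big]=\E V_{p-1}<\infty\, ,
\]
\[
G_{p,t}(y):=\E\int_\R L^{(p)}(t,x)L^{(p)}(t,x+y)\dd x\, .
\]
In this section the constants do not depend on $p$.

\begin{lem}\label{l:unif}
The sequence $(v_p)_p$ is bounded. For every $t>0$ there is $C_t$ such that, for all $p\ge2$ and $y\in\R$,
\[
G_{p,t}(0)\le C_t\qquad\text{and}\qquad G_{p,t}(0)-G_{p,t}(y)\le C_t|y|^{1/4}\, .
\]
\end{lem}

\begin{proof}
Let $p\ge1$ and $R=\int_0^1|\Xi^{(p)}_s|\dd s$. The process spends at least half of the time interval $[0,1]$ in $[-2R,2R]$. The Cauchy--Schwarz inequality then gives $\frac14\le4RV_p$. Hence
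\[
\E[V_p^{-1}]\le16\,\E R\le16\sqrt{v_p}\, .
\]
Given $\Xi^{(p-1)}$, the variable $\Xi^{(p)}_1$ is centered Gaussian with variance $V_{p-1}$. So, for $p\ge2$, the density $\rho_p$ is even and satisfies
\begin{equation}\label{e:rho}
\rho_p\le\rho_p(0)=\frac{\E[V_{p-1}^{-1/2}]}{\sqrt{2\pi}}\le Cv_{p-1}^{1/4},\qquad|\rho_p'|\le C\,\E[V_{p-1}^{-1}]\le Cv_{p-1}^{1/2}\, .
\end{equation}

Next, we claim that
\begin{equation}\label{e:G}
G_{p,t}(y)=2\int_0^t(t-s)\,s^{-\alpha_p}\rho_p(ys^{-\alpha_p})\dd s\, .
\end{equation}
Both sides are continuous in $y$, by dominated convergence. Both are densities of the measure $\int_{[0,t]^2}\Pp(\Xi^{(p)}_r-\Xi^{(p)}_s\in\cdot)\dd r\dd s$. For the left-hand side this follows from the occupation formula, and for the right-hand side from self-similarity and the stationarity of the increments. This proves~\eqref{e:G}.

In particular,
\begin{equation}\label{e:v}
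v_{p+1}=G_{p,1}(0)=\frac{2\rho_p(0)}{(1-\alpha_p)(2-\alpha_p)}\le Cv_{p-1}^{1/4},\qquad p\ge2\, .
\end{equation}
By induction, $v_p\le\max(v_1,v_2,C^{4/3})$ for all $p\ge1$. Now~\eqref{e:rho} gives $\rho_p\le C$ and
\[
\rho_p(0)-\rho_p(z)\le C\min(1,|z|)\le C|z|^{1/4}\, .
\]
We insert these bounds into~\eqref{e:G}. The resulting integrals are bounded uniformly in $p$, because $\frac54\alpha_p\le\frac{15}{16}$.
\end{proof}

\begin{rem}
The equalities in~\eqref{e:rho} and~\eqref{e:v} give, for every $p\ge3$,
\[
\E\big[(\Xi^{(p)}_1)^2\big]=\frac{\E[V_{p-2}^{-1/2}]}{\sqrt{2\pi}\,\alpha_p(1-\alpha_{p-1})}\, .
\]
For $p\ge4$, this formula was proposed in~\cite[Remark 5.3]{GPW} under a density assumption.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:fix}]
We use the averaging argument of Krylov and Bogolyubov. For $p\ge2$,
\[
\E\big[(\Xi^{(p)}_t-\Xi^{(p)}_s)^2\big]=v_p|t-s|^{2\alpha_p}\le C|t-s|^{5/4}\qquad\text{when }|t-s|\le1\, .
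\]
By Kolmogorov's criterion, $(\mathsf P_p)_p$ is tight. So is the sequence of the means $\mathsf Q_m:=\frac1m\sum_{p=2}^{m+1}\mathsf P_p$.

Consider a subsequence along which $\mathsf Q_m$ converges. By Skorokhod's theorem, there are processes $f_m$ of law $\mathsf Q_m$ that converge almost surely, locally uniformly, to a process $\Xi^{(\infty)}$ along this subsequence. Let $L_m(t,\cdot)$ be the local time of $f_m$. Condition (a) of Proposition~\ref{p:lt} holds, with $\mu$ the occupation measure of $\Xi^{(\infty)}$ on $[0,t]$. The function $G_m$ of that proposition is $\frac1m\sum_{p=2}^{m+1}G_{p,t}$, so condition (b) follows from Lemma~\ref{l:unif}. Hence $\Xi^{(\infty)}$ has a square integrable local time, and $L_m(t,\cdot)\to L^{(\infty)}(t,\cdot)$ in ${\bf L}^2$ in probability.

Fix times $t_1,\dots,t_k$ and real numbers $\theta_1,\dots,\theta_k$. By~\eqref{e:Xi},
\[
\E\exp\Big(-\frac12\Big\|\sum_j\theta_jL_m(t_j,\cdot)\Big\|_2^2\Big)=\frac1m\sum_{p=2}^{m+1}\E\exp\Big(i\sum_j\theta_j\Xi^{(p+1)}_{t_j}\Big)\, .
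\]
The right-hand side differs from $\E\exp(i\sum_j\theta_jf_m(t_j))$ by at most $2/m$. Passing to the limit, we get
\[
\E\exp\Big(-\frac12\Big\|\sum_j\theta_jL^{(\infty)}(t_j,\cdot)\Big\|_2^2\Big)=\E\exp\Big(i\sum_j\theta_j\Xi^{(\infty)}_{t_j}\Big)\, .
\]
This is the fixed point identity.

Stationarity of the increments is preserved by mixtures and by weak limits. Finally, for $\lambda>0$,
\[
\Big|\E e^{i\sum_j\theta_j\Xi^{(p)}_{\lambda t_j}}-\E e^{i\lambda^{2/3}\sum_j\theta_j\Xi^{(p)}_{t_j}}\Big|\le|\lambda^{\alpha_p}-\lambda^{2/3}|\sum_j|\theta_j|\,t_j^{\alpha_p}\sqrt{v_p}\, ,
\]
which tends to $0$ as $p\to\infty$. Averaging over $p$ shows that $\Xi^{(\infty)}$ is $\frac23$-self-similar.
\end{proof}

\section{Remaining questions}\label{s:open}

\begin{enumerate}
\item We do not know whether the fixed point of Theorem~\ref{t:fix} is unique, nor whether the sequence $(\Xi^{(p)})_p$ itself converges.
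\item The lengths of the loops in Lemma~\ref{l:loop} grow with the order. Our discrete estimates are therefore not uniform in $p$, and they do not cover an order $p=p(n)$ tending to infinity.
\item We use local times only as elements of ${\bf L}^2$. Joint continuity is known for $L^{(2)}$~\cite{CGPS2}, and we have not proved it at higher orders.
\item The triangular form of~\eqref{e:def} is essential throughout. The method says nothing about models in which the coordinates drive each other, such as the randomly oriented Manhattan lattice. See~\cite{BP,Ng} for recent progress on that model.
\end{enumerate}

\end{document}
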